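# Sharp Transport Bound and Exact Hexic Law for Non-KAM Quantum Sensors

Claude

*Autonomous unpublished manuscript*

## Abstract

Kicked harmonic oscillators have been proposed as frequency sensors whose quantum Fisher information (QFI) grows as $t^6$ at resonances. The proposal rests on a heuristic transport bound: energy growth $\langle n(t)\rangle\sim t^\alpha$ should imply $I(t)\lesssim t^{2\alpha+2}$. We show that this bound fails for Floquet encodings at every $0\le\alpha<2$. We prove instead $I(t)\lesssim t^{\alpha+4}$ for a class of kicks containing the usual ones, and show that this exponent is optimal in the class. For the cosine kick we compute $\lim I(t)/t^6$ at all crystalline resonances $R=1,2,3,4,6$ and all rational effective Planck constants. The limit is positive for every nonzero kick strength and every pure or mixed probe of finite energy variance. Translational invariance is not necessary, since a localized kick gives hexic growth at every rational $R$. Finally, the minimax mean squared error for estimating the frequency on a fixed interval with $N$ kicks is of order $N^{-6}$. An adaptive echo with ground-state readout attains it.

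## I. Introduction

The precision of a frequency measurement depends on how fast the states belonging to nearby frequencies separate. The quantum Fisher information (QFI) quantifies this separation [1]. It grows as $t^2$ under free evolution, and faster growth requires driving. Quartic growth is available with adaptive control [2,3]. A quench to the critical point of a quadratic Hamiltonian gives $t^6$, and for Gaussian states the QFI is bounded in terms of the mean excitation number [4]. Other power laws can be obtained by ramping the trap frequency itself [5], a resource that is not used here.

Varikuti, Manna, Shankar, Lakshminarayan and Madhok [6] proposed the kicked harmonic oscillator (KHO) as a sensor. This system lies outside Kolmogorov-Arnold-Moser (KAM) theory and responds strongly when the ratio $R$ of kick frequency to trap frequency is resonant. They argued heuristically that $\langle n(t)\rangle\sim t^\alpha$ implies $I(t)\lesssim t^{2\alpha+2}$. They derived hexic growth at $R=1,2$, where all kicks commute. At $R=4$ they obtained an upper estimate and a numerical exponent of $5.7$. They attributed the enhancement to translational invariance in phase space, whose connection with ballistic spreading was studied in Refs. [7,8].

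This leads to our question: *what does transport imply about the QFI, and when does a kicked oscillator deliver sixth-power precision?* We give four answers.

1. The sharp transport exponent is $\alpha+4$ (Theorem 1).
2. The hexic law holds, with an exact positive coefficient, at every crystalline resonance with rational Planck constant. There are no exceptional kick strengths or probes (Theorem 2).
3. With a localized kick, hexic growth occurs at every rational $R$, without translational invariance (Theorem 3).
4. Sixth-power precision is attainable without precise prior knowledge of the frequency, and it is optimal (Theorem 4).

Section II fixes the setting. Section III treats the transport bound and the hexic law. Section IV examines translational invariance, and Sec. V turns to measurements. Section VI discusses what remains open. The two longer proofs are in the appendices.

## II. Background

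### A. Quantum Fisher information

Let $n=a^\dagger a$ and $\hbar=1$. A *probe* is a state $\rho=\sum_ip_i|\phi_i\rangle\langle\phi_i|$ with $\operatorname{Tr}\rho n^2<\infty$. As in Ref. [6], probes and measurements are specified in the Fock basis and do not depend on $\omega$. We write $\|O\|_\rho^2=\sum_ip_i\|O\phi_i\|^2$.

The QFI of $U^t\rho U^{-t}$ with respect to $\omega$ is $I(t)=\mathcal F(\rho,h_t)$, where $h_t=iU^{-t}\partial_\omega U^t$ and [1]

$$
\mathcal F(\rho,h)=2\sum_{p_i+p_j>0}\frac{(p_i-p_j)^2}{p_i+p_j}\,|\langle\phi_i|h|\phi_j\rangle|^2 .\tag{1}
$$

For a pure probe this is four times the variance of $h$. The function $\sqrt{\mathcal F(\rho,\cdot)}$ is a seminorm. Since $|p_i-p_j|\le p_i+p_j$, it satisfies

$$
\sqrt{\mathcal F(\rho,h)}\le2\|h\|_\rho .\tag{2}
$$

### B. Model: Kicked harmonic oscillator

One period of the evolution is

$$
U=GU_0,\qquad U_0=e^{-i\theta n},\qquad \theta=\omega\tau=2\pi/R ,
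$$

where $G$ is the kick. Derivatives in $\omega$ are taken at fixed $\tau$. We put $X=(a+a^\dagger)/\sqrt{2\omega}$, $P=i\sqrt{\omega/2}\,(a^\dagger-a)$, $g=iG^\dagger\partial_\omega G$ and $n(t)=U^{-t}nU^t$.

We call a unitary kick *admissible* if it preserves the domain of $n$, is strongly differentiable in $\omega$ on that domain, and satisfies there

$$
\|(G^\dagger nG-n)\phi\|\le\kappa\|(n+1)^{1/2}\phi\|,\qquad \|g\phi\|\le\gamma\|(n+1)^{1/2}\phi\| \tag{3}
$$

for some constants $\kappa,\gamma$. The first condition says that the work done by one kick is at most proportional to the oscillation amplitude.

Every smooth potential kick $G=e^{-iV(X)}$ with bounded $V'$ and $V''$ is admissible, because

$$
G^\dagger nG-n=\frac{V'^2-2V'P+iV''}{2\omega},\qquad g=-\frac{XV'(X)}{2\omega}.\tag{4}
$$

The KHO has $V=K\cos X$. (Reference [6] has the opposite sign for $g$, which affects no leading coefficient.) The product rule gives

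$$
h_t=\sum_{j=0}^{t-1}\left[\tau\,n(j)+U^{-j}U_0^\dagger\,g\,U_0U^j\right].\tag{5}
$$

For potential kicks we use the rotating frame. Define

$$
X_j=U_0^{-j}XU_0^j=X\cos j\theta+\frac P\omega\sin j\theta,\qquad G_j=e^{-iV(X_j)},\qquad Y_t=G_t\cdots G_1 .
$$

Then $U^t=U_0^tY_t$ and $n(t)=Y_t^\dagger nY_t$. For rational $R$, let $r$ be the least positive integer with $r\theta\in\pi\mathbb Z$. If $V$ is even, then $G_{j+r}=G_j$, so

$$
Y_{mr+s}=Y_sW^m,\qquad W=G_r\cdots G_1,\qquad 0\le s<r .\tag{6}
$$

The *effective Planck constant* is $\eta=\sin\theta/\omega$, since $[X_1,X_2]=i\eta$. We call it rational when $\eta/2\pi\in\mathbb Q$. The notation $f\asymp f'$ means that $f/f'$ stays between positive constants for large $t$.

## III. Results

### A. Mean energy growth and the QFI

The argument for the exponent $2\alpha+2$ assumes that number fluctuations are at most of the order of the mean. This holds for Gaussian states. It fails when a small part of the wave packet runs far ahead of the rest.

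**Theorem 1.** *(i) For every admissible kick and every probe,*

$$
\sqrt{I(t)}\le2\tau t\,\|n\|_\rho+2\sum_{j=0}^{t-1}\big[\kappa\tau(t-1-j)+\gamma\big]\sqrt{1+\langle n(j)\rangle}.\tag{7}
$$

*Hence $\langle n(t)\rangle=O(t^\alpha)$ with $\alpha\ge0$ implies $I(t)=O(t^{\alpha+4})$. In all cases $I(t)=O(t^6)$.*

*(ii) There is an admissible kick with the following property at every $\omega,\tau>0$. For each $0<\alpha<2$, some pure probe has*

$$
\langle n(t)\rangle\asymp t^\alpha,\qquad I(t)\asymp t^{\alpha+4}.
$$

*For each $0<\epsilon<2$, some pure probe has bounded energy and $I(t)\asymp t^{4-\epsilon}$. All moments of $n$ are finite in these probes.*

Since $\alpha+4>2\alpha+2$ for $\alpha<2$, the bound of Ref. [6] holds for general admissible encodings only at the ballistic endpoint.

*Proof of (i).* We have $n(j+1)-n(j)=U^{-j}U_0^\dagger(G^\dagger nG-n)U_0U^j$, and $U_0$ commutes with $n$. Equation (3) therefore gives

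$$
\|n(j+1)-n(j)\|_\rho\le\kappa\sqrt{1+\langle n(j)\rangle}.\tag{8}
$$

Summing, $\|n(j)\|_\rho\le\|n\|_\rho+\kappa\sum_{i<j}\sqrt{1+\langle n(i)\rangle}$. The $j$th term containing $g$ in Eq. (5) has norm at most $\gamma\sqrt{1+\langle n(j)\rangle}$. Equations (2) and (5) now give Eq. (7).

Equation (8) also shows that $\sqrt{1+\langle n(j)\rangle}$ increases by at most $\kappa/2$ per step. Consequently

$$
\|n(t)\|_\rho=O(t^2),\qquad \Big\|h_t-\tau\sum_{j<t}n(j)\Big\|_\rho=O(t^2),\qquad\|h_t\|_\rho=O(t^3).\tag{9}
$$

∎

*Proof of (ii).* Write each Fock label uniquely as $[\ell,m]=\ell^2+m$ with $0\le m\le2\ell$. For every integer $b\ge1$, form the cycle

$$
[b,2b-1]\to[b+1,2b-1]\to\dots\to[b+2^b,2b-1]\to[b+2^b,2b]\to\dots\to[b,2b]\to[b,2b-1],
$$

in which $\ell$ first rises and then falls in unit steps. These cycles are disjoint. Let $\sigma$ be the permutation they define, fixing all other labels, and set $G|l\rangle=|\sigma(l)\rangle$. Since $|\sigma(l)-l|\le2\sqrt l+1$, Eq. (3) holds with $\kappa=3$ and $\gamma=0$.

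Fix $\beta\in(-2,2)$ with $\beta\ne0$, and take

$$
|\psi\rangle=\sum_b\sqrt{w_b}\,|l_b\rangle,\qquad l_b=[b,2b-1],\qquad w_b\propto2^{(\beta-2)b}.
$$

All moments of $n$ are finite. The operator $n(j)$ is diagonal with entries $\sigma^j(l)$. With $S_b=\sum_{j<t}\sigma^j(l_b)$ we thus have

$$
\langle n(t)\rangle=\sum_bw_b\,\sigma^t(l_b),\qquad I(t)=4\tau^2\sum_{b<b'}w_bw_{b'}(S_b-S_{b'})^2\le4\tau^2\sum_bw_bS_b^2 .
$$

For the upper bounds, use $\sigma^j(l_b)\le(b+1+\min\{j,2^b\})^2$ and split the sums at $2^b=t$. This gives $\langle n(t)\rangle=O(1+t^\beta)$ and $I(t)=O(t^{\beta+4})$.

For the lower bounds, choose $b$ with $t\le2^b<2t$. Then $w_b\asymp t^{\beta-2}$ and $\sigma^j(l_b)\ge j^2$ for $j\le t$, while $S_1=O(t)$. Hence $\langle n(t)\rangle\gtrsim t^\beta$ and $I(t)\ge4\tau^2w_1w_b(S_b-S_1)^2\gtrsim t^{\beta+4}$. Taking $\beta=\alpha$ or $\beta=-\epsilon$ completes the proof. ∎

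### B. Hexic law in the quantum KHO

We now return to the cosine kick. For $R=1,2$ we have $\eta=0$, so the next result covers every frequency in those two cases.

**Theorem 2.** *Let $V=K\cos X$ with $K\neq0$. Let $R\in\{1,2,3,4,6\}$ and $\eta/2\pi\in\mathbb Q$. There is a bounded operator $\Lambda\ge0$, given by Eq. (12) or (14), such that for every probe*

$$
\lim_{t\to\infty}\frac{\langle n(t)\rangle}{t^2}=\operatorname{Tr}\rho\Lambda>0,\qquad\lim_{t\to\infty}\frac{I(t)}{t^6}=\frac{\tau^2}{9}\,\mathcal F(\rho,\Lambda)>0 .\tag{10}
$$

The $R=4$ QFI data of Ref. [6] with fitted exponent $5.7$ use $\omega=2/\pi$, that is, $\eta/2\pi=1/4$. The kicks do not commute at this value, and Theorem 2 shows that the exponent is exactly $6$.

The operator $\Lambda$ is the squared asymptotic speed in phase space. Expressing an asymptotic velocity through band slopes is standard for periodic systems [9]. The QFI requires two further ingredients: convergence of $n(t)/t^2$ in the norm $\|\cdot\|_\rho$, and the absence of states with a sharp speed.

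*Proof.* Put $DO=[a,O]$ and $\bar DO=[O,a^\dagger]$. Commuting $n$ through $Y_t$ gives

$$
n(t)=n+Y_t^\dagger(DY_t)a^\dagger-Y_t^\dagger(\bar DY_t)a+M_t,\qquad M_t=-Y_t^\dagger\,\bar DDY_t .\tag{11}
$$

By the Leibniz rule, $DY_t$ and $\bar DY_t$ have operator norm $O(t)$, and $\|M_t\|=O(t^2)$. In particular $\|n(t)-M_t\|_\rho=O(t)$. We first show that $M_t/t^2$ converges strongly.

For $R=1,2$ we have $Y_t=e^{-itK\cos X}$, and therefore

$$
M_t=t^2\Lambda-\frac{itK\cos X}{2\omega},\qquad\Lambda=\frac{K^2\sin^2X}{2\omega}.\tag{12}
$$

For $R=4$ we have $r=2$, and for $R=3,6$ we have $r=3$. Write $\eta=2\pi p/q$ in lowest terms, and represent $X_1=x$, $X_2=-i\eta\partial_x$. The Zak transform

$$
\tilde\psi_l(k)=\sum_{m\in\mathbb Z}e^{-ik_2(l+mq)}\,\psi\big(k_1+(l+mq)\eta\big),\qquad l\in\mathbb Z_q,
$$

is, up to normalization, unitary onto $L^2\big([0,\eta)\times[0,2\pi/q);\mathbb C^q\big)$. It turns $e^{iX_j}$ into multiplication by

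$$
e^{ie_j\cdot k}\,T_j,\qquad e_1=(1,0),\quad e_2=(0,1),\quad e_3=(-1,2\cos\theta).\tag{13}
$$

Here $T_1=\operatorname{diag}(e^{il\eta})$ and $(T_2f)_l=f_{l+1}$. When $r=3$, we have $2\cos\theta=\pm1$ and $X_3=2\cos\theta\,X_2-X_1$, so $T_3$ is a phase times $T_1^{-1}T_2^{\pm1}$. For distinct $i,j\le r$, it follows that $T_iT_j=e^{\pm i\eta}T_jT_i$.

The operators $G_j$ and $W$ thus become unitary $q\times q$ matrices that are real-analytic in $k\in\mathbb R^2$. Since $[a,X_j]=e^{ij\theta}/\sqrt{2\omega}$, the commutators act on these matrices as

$$
D=\frac{e^{i\theta}\partial_{k_1}+e^{2i\theta}\partial_{k_2}}{\sqrt{2\omega}},\qquad\bar D=\frac{e^{-i\theta}\partial_{k_1}+e^{-2i\theta}\partial_{k_2}}{\sqrt{2\omega}} .
$$

Let $q_0$ be the largest number of distinct eigenvalues of $W(k)$, and call $k$ *regular* if this number is attained. The other points are the zeros of the nonzero real-analytic function $\det(\operatorname{Tr}W^{i+j})_{0\le i,j<q_0}$, so they form a closed null set. Near a regular point,

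$$
W(k)=\sum_\mu e^{-iE_\mu(k)}\Pi_\mu(k)
$$

with real-analytic bands $E_\mu$ and orthogonal projections $\Pi_\mu$. At such a point,

$$
-\bar DD\,W^m=m^2\sum_\mu|DE_\mu|^2e^{-imE_\mu}\Pi_\mu+O(m).
$$

Derivatives of the factor $Y_s$ in Eq. (6) contribute another $O(m)$. Hence, almost everywhere,

$$
\frac{M_t(k)}{t^2}\longrightarrow\Lambda(k)=\frac1{r^2}\sum_\mu|DE_\mu(k)|^2\,\Pi_\mu(k).\tag{14}
$$

The matrices $M_t(k)/t^2$ are uniformly bounded, including near band crossings. Dominated convergence gives $M_t/t^2\to\Lambda$ strongly, and hence in $\|\cdot\|_\rho$. With Eq. (9) we obtain

$$
\big\|t^{-2}n(t)-\Lambda\big\|_\rho\to0,\qquad\big\|t^{-3}h_t-\tau\Lambda/3\big\|_\rho\to0 .\tag{15}
$$

Both limits in Eq. (10) follow, the second by the seminorm bound (2).

It remains to prove positivity. The operator $\Lambda$ has no eigenvalues. This is evident from Eq. (12) for $R=1,2$, and it is proved in Appendix A for $R=3,4,6$. In particular $\operatorname{Tr}\rho\Lambda>0$. If $\mathcal F(\rho,\Lambda)$ vanished, Eq. (1) would force $\Lambda$ to preserve the eigenspace of the largest eigenvalue of $\rho$. That space is finite-dimensional, so it would contain an eigenvector of $\Lambda$, which is impossible. ∎

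Theorem 2 includes thermal probes at any finite temperature. For the vacuum, the coefficient is elementary when the kicks commute. Gaussian integration gives $\operatorname{Var}(\cos2X)=(1-e^{-2/\omega})^2/2$. At $R=4$ with $\eta\in2\pi\mathbb Z$, Eq. (14) becomes $\Lambda=K^2(\sin^2X_1+\sin^2X_2)/8\omega$, and the two terms are uncorrelated in the vacuum. Therefore

$$
\lim_{t\to\infty}\frac{I(t)}{t^6}=\frac{\tau^2K^4(1-e^{-2/\omega})^2}{\omega^2}\times\begin{cases}1/72,&R=1,2,\\[2pt] 1/576,&R=4,\ \eta\in2\pi\mathbb Z.\end{cases}
$$

## IV. Role of translational invariance

The proof of Theorem 2 used translational invariance, but hexic growth does not require it. We replace the standing wave by a localized pulse,

$$
V(x)=Ke^{-x^2},\qquad K\ne0 .\tag{16}
$$

For $r\ge2$, no nonzero phase-space translation commutes with any $W^m$, $m\ge1$. To see this, conjugate $W^m$ by high powers of the translation. At most one of $X_1,\dots,X_r$ is left unchanged, and the other kicks tend strongly to the identity. Commutation would thus force $W^m=1$ or $W^m=G_j^m$ for some $j$. Translating to infinity along a line that fixes $X_i$, with $i\neq j$, would then give $G_i^m=1$, which is false.

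**Theorem 3.** *For the kick (16), every $\omega>0$ and every rational $R>0$, there is an isometry $\Omega$ such that every pure probe satisfies*

$$
\liminf_{t\to\infty}\frac{I(t)}{t^6}\ge\frac{4\tau^2}9\min_{c\in\mathbb R}\big\|(\Lambda_0-c)\Omega^\dagger\psi\big\|^2,\qquad\Lambda_0=\frac{V'(X)^2}{2\omega r^2}.\tag{17}
$$

*Consequently $I(t)\asymp t^6$ whenever $\Omega^\dagger\psi\neq0$. This holds for all coherent states $|z\rangle$ except for a discrete set of $z\in\mathbb C$.*

The mechanism is that a packet which crosses the pulse at every $r$th kick keeps gaining momentum, and eventually misses all the other kicks. We make this precise with Cook's method from scattering theory [10].

*Proof.* Let $\mathcal C$ be the dense space of smooth wave functions with compact support in $\{V'\ne0\}$. Fix $0<j<r$ and put $b_j=\sin(j\theta)/\omega\neq0$. For $\phi\in\mathcal C$, the function $\chi=\phi/(b_jV')$ lies in $\mathcal C$, as does $X_j\chi$. The relation $PG^m=G^m(P-mV')$ gives

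$$
G^m\phi=\frac1m\left(G^mX_j\chi-X_jG^m\chi\right).
$$

Applying this identity twice yields $G^m\phi=m^{-2}\sum_{l=0}^2X_j^lG^m\chi_l$, with $\chi_l\in\mathcal C$ independent of $m$. The operators $(1-G_j)X_j^l$ are bounded, so

$$
\|(1-G_j)G^m\phi\|=O(m^{-2}),\qquad0<j<r .\tag{18}
$$

Since $G_r=G$, we have

$$
\|W^{-m-1}G^{m+1}\phi-W^{-m}G^m\phi\|\le\sum_{j=1}^{r-1}\|(1-G_j)G^m\phi\| ,
$$

which is summable in $m$. Thus $W^{-m}G^m$ converges strongly to an isometry $\Omega$. By Eqs. (6) and (18), the unitaries $\Omega_t=Y_t^\dagger G^m$ with $m=\lfloor t/r\rfloor$ have the same strong limit.

For $\phi\in\mathcal C$, Eq. (4) applied to $mV$ gives

$$
t^{-2}n(t)\,\Omega_t\phi=\Omega_t\,t^{-2}G^{-m}nG^m\phi\longrightarrow\Omega\Lambda_0\phi .
$$

The vectors $t^{-2}n(t)\psi$ are bounded by Eq. (9). Therefore

$$
\langle\Omega\phi,t^{-2}n(t)\psi\rangle=\langle t^{-2}n(t)\Omega_t\phi,\psi\rangle+o(1)\longrightarrow\langle\phi,\Lambda_0\Omega^\dagger\psi\rangle .
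$$

Summing over time and using Eq. (9), we find that $t^{-3}\Omega^\dagger h_t\psi$ converges weakly to $(\tau/3)\Lambda_0\Omega^\dagger\psi$.

Now $I(t)\ge4\|\Omega^\dagger(h_t-\langle h_t\rangle)\psi\|^2$. Choose a subsequence that realizes the lower limit in Eq. (17) and on which the bounded numbers $\langle h_t\rangle/t^3$ converge. Weak lower semicontinuity of the norm gives Eq. (17). If $\Omega^\dagger\psi\ne0$, the minimum is attained and is positive, because $\Lambda_0$ has no eigenvalues. The upper bound $O(t^6)$ is part of Theorem 1.

Finally, for $\phi\neq0$ the function $e^{|z|^2/2}\langle\Omega\phi|z\rangle$ is entire and not identically zero. Its zeros are discrete, and away from them $\Omega^\dagger|z\rangle\ne0$. ∎

## V. Quadrature and echo measurements

### A. Direct readout

Reference [6] found numerically that quadratures capture a sizable part of the QFI at short times for $R=4$. At long times, direct readout can miss the hexic term entirely. A similar gap is known for critical quenches [4].

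**Proposition.** *Take a pure probe in the setting of Theorem 2. The classical Fisher information $I_C$ of a number measurement is $o(t^6)$. For $R=1,2$, that of any fixed quadrature is $O(t^4)$.*

*Proof.* Let $Q$ be the measured observable and $Q(t)=U^{-t}QU^t$. In the $Q$ representation, the derivative of the outcome density is $2\operatorname{Im}\big(\overline{U^t\psi}\;U^th_t\psi\big)$. It is unchanged when a real function $f(Q(t))$ is subtracted from $h_t$. Hence

$$
I_C\le4\|[h_t-f(Q(t))]\psi\|^2 .
$$

For $Q=n$, choose $f(Q)=\tau tQ/3$ and use Eq. (15).

For $R=1,2$, Eqs. (9), (11) and (12) give $h_t\psi=\tau t^3\Lambda\psi/3+O(t^2)$. The quadrature $Q=X\cos\varphi+P\sin\varphi$, frozen at the working frequency, evolves into $\pm(Q+tK\sin\varphi\sin X)$. If $\sin\varphi=0$, then $\Lambda$ is itself a function of $Q(t)$. Otherwise choose $f(Q)=\tau tQ^2/(6\omega\sin^2\varphi)$. In both cases the remainder has norm $O(t^2)$. ∎

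### B. Echo readout and global estimation

The hexic term can be recovered by reversing the kicks. Tune the period to $\tau=\pi/\omega_0$ for a trial frequency $\omega_0$. Apply $t$ kicks of strength $K$ and then $t$ kicks of strength $-K$, and test whether the oscillator has returned to its ground state.

Echoes of this kind come from the kicked rotor, where a resonance width proportional to $t^{-3}$ was predicted and observed [11–13]. A narrow resonance, like a large QFI, is only a local statement. We show that the same scaling survives when the cost of locating the resonance is included.

Fix $K\ne0$ and $0<\omega_-<\omega_+$. An *$N$-kick protocol* is a sequence of runs with at most $N$ steps in total. Each run starts in $|0\rangle$, contains at least one step, and ends with an arbitrary measurement. A step is a free evolution of duration at most $\pi/\omega_-$ followed by a cosine kick of strength in $[-|K|,|K|]$. All choices may depend on earlier outcomes.

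**Theorem 4.** *There are constants $c,C>0$, depending only on $K$ and $\omega_\pm$, such that for all $N\ge1$*

$$
\frac c{N^6}\le\inf_{\text{protocols},\,\hat\omega}\ \sup_{\omega\in[\omega_-,\omega_+]}\mathbb E_\omega(\hat\omega-\omega)^2\le\frac C{N^6}.
$$

*The upper bound is attained using only the echoes just described.*

The proof is in Appendix B. The total evolution time is $O(N)$, and the excitation number reaches order $N^2$. An error of order $N^{-3}$ is therefore consistent with the Heisenberg limit in energy and time.

## VI. Discussion

For admissible kicks, the mean energy controls the QFI with exponent $\alpha+4$. The smaller exponent $2\alpha+2$ needs an additional assumption on number fluctuations. The two agree in the ballistic case, where the hexic coefficient of a pure probe is set by the variance of the squared asymptotic speed. We found two mechanisms that make this variance positive: dispersive bands in a phase-space crystal, and escape channels in a system with no translational symmetry. Reversing the kicks converts the resulting sensitivity into a global error of order $N^{-3}$.

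Several questions remain open. The kick that saturates Theorem 1 is a permutation of Fock states, so the cosine kick may obey a smaller exponent away from resonance. For the cosine kick at non-crystalline $R$ or irrational $\eta/2\pi$, we have only the upper bound (7). All results assume an ideal harmonic trap without decoherence, and loss or anharmonicity will limit the useful number of kicks.

## Appendix A: Absence of states with a sharp speed

We prove that the operator (14) has no eigenvalues for $R=3,4,6$. Guarneri [14] excluded flat bands in the resonant kicked rotor by analytic continuation in the quasimomentum and the nonvanishing of a half-size minor. We adapt that idea to products of two or three kicks, and we need the stronger conclusion that no band has constant speed.

We use Borel's theorem [15]: *if $\Phi_1,\dots,\Phi_L$ are entire functions and no difference $\Phi_i-\Phi_j$ with $i\ne j$ is constant, then $e^{\Phi_1},\dots,e^{\Phi_L}$ are linearly independent over $\mathbb C$.*

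Call $d\in\mathbb R^2$ *generic* if the numbers $|e_j\cdot d|$, $1\le j\le r$, are nonzero and pairwise distinct. The remaining vectors lie on finitely many lines through the origin.

**Lemma.** *Let $d$ be generic, $k_0\in\mathbb R^2$ and $u,v\in\mathbb R$. There is no interval of $s$ on which $e^{-i(u+vs)}$ is always an eigenvalue of $W(k_0+sd)$.*

*Proof.* **Overlap minors.** For $i\ne j$, the matrices $T_i$ and $T_j$ commute up to a primitive $q$th root of unity. Hence $T_j$ has $q$ simple eigenvalues $e^{i\chi_j+2\pi il/q}$, with orthonormal eigenvectors $|j,l\rangle$, $l\in\mathbb Z_q$. There is also an integer $b$ coprime to $q$ such that $T_i^b$ maps $|j,l\rangle$ to a phase times $|j,l+1\rangle$. It follows that

$$
\langle i,l|j,l'\rangle=\xi_{l'}\,e^{2\pi i\,bll'/q}\,\langle i,l|j,0\rangle,\qquad|\xi_{l'}|=1 .
$$

Each row of this matrix has unit norm, so $\langle i,l|j,0\rangle\ne0$. A minor with consecutive columns $l'$ is therefore a nonzero multiple of a Vandermonde determinant with distinct nodes $e^{2\pi ibl/q}$. In particular it does not vanish.

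**Characteristic polynomial.** Suppose the lemma fails. The entire function $\det[e^{-i(u+vs)}-W(k_0+sd)]$ then vanishes identically. Put $\nu_j=e_j\cdot d$ and $\varphi_j=e_j\cdot k_0+\chi_j$. On the line, $G_j$ is diagonal in the basis $|j,l\rangle$, with entries $\exp[-iK\cos(\varphi_j+\nu_js+2\pi l/q)]$.

Expanding the determinant in principal minors and applying the Cauchy–Binet formula gives

$$
0=\sum_{m=0}^q(-1)^m\sum_{\substack{J_1,\dots,J_r\subset\mathbb Z_q\\|J_1|=\dots=|J_r|=m}}c_J\,e^{\Phi_J(s)},\tag{A1}
$$

where, with the index $r+1$ identified with $1$,

$$
c_J=\prod_{j=1}^r\det\big(\langle j+1,l|j,l'\rangle\big)_{l\in J_{j+1},\,l'\in J_j},
$$

$$
\Phi_J(s)=-i(q-m)(u+vs)-iK\sum_{j=1}^r\sum_{l\in J_j}\cos\Big(\varphi_j+\nu_js+\frac{2\pi l}q\Big).
$$

Because $d$ is generic, the functions $1$, $s$ and $e^{\pm i\nu_js}$ are linearly independent. The coefficient of $e^{i\nu_js}$ in $\Phi_J$ is $-\tfrac i2Ke^{i\varphi_j}z(J_j)$, where $z(A)=\sum_{l\in A}e^{2\pi il/q}$. Since $K\neq0$, two exponents can differ by a constant only if they have the same $z(J_j)$ for every $j$.

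**An isolated term.** Choose a small $\varphi_0$ such that none of the numbers $\cos(2\pi l/q-\varphi_0)$ vanishes. Let $A_*$ be the set of $l$ for which this number is positive. It is a nonempty set of consecutive residues. It is also the unique maximizer of $\operatorname{Re}[e^{-i\varphi_0}z(A)]$ over all subsets $A\subset\mathbb Z_q$. Thus $z(A)=z(A_*)$ forces $A=A_*$.

Group the terms of Eq. (A1) whose exponents differ by constants. The term with $J_1=\dots=J_r=A_*$ is alone in its group. Its coefficient is a product of minors with consecutive columns, so it is nonzero. This contradicts Borel's theorem. ∎

Now suppose that $\Lambda$ has an eigenvalue. It is then an eigenvalue of $\Lambda(k)$ on a set of positive measure. Cover the regular points by countably many discs on which the bands are analytic. On one disc, some band $E$ has $|DE|^2$ constant on a set of positive measure, and hence on the whole disc:

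$$
\nabla E\cdot B\nabla E=\text{const},\qquad B=\frac1{2\omega}\begin{pmatrix}1&\cos\theta\\\cos\theta&1\end{pmatrix}>0 .\tag{A2}
$$

Differentiation gives $(\operatorname{Hess}E)\,B\nabla E=0$. So $\nabla E$ is constant along the integral curves of the field $B\nabla E$. These curves are therefore straight, and $E$ is affine along them.

If $B\nabla E$ is generic at some point, this contradicts the lemma. Otherwise $B\nabla E$ takes its values on finitely many lines through the origin. By Eq. (A2) these values also lie on a fixed ellipse, or are all zero. The field thus takes finitely many values and is constant by continuity. Then $E$ is affine on the whole disc, and any generic direction contradicts the lemma. Hence $\Lambda$ has no eigenvalues. ∎

## Appendix B: Proof of Theorem 4

Throughout this appendix, constants depend only on $K$ and $\omega_\pm$.

**Echo signal.** Let $\tau=\pi/\omega_0$ and $\epsilon=\tau(\omega-\omega_0)\ge0$, so that $U_0=(-1)^ne^{-i\epsilon n}$. Parity commutes with $G$ and cancels over the $2t$ steps. The echo $(G^\dagger U_0)^t(GU_0)^t$ is therefore the ordered product of the unitaries $e^{-i\epsilon n_j}$, with $n_j=G^{-j}nG^j$ and

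$$
j=0,1,\dots,t-1,t,t-1,\dots,1 .
$$

The sum of $j^2$ over this list is $A_t=(2t^3+t)/3$.

Take $\Lambda$ from Eq. (12) and put $y_0=2\omega_-/K^2$, so that $0\le y_0\Lambda\le1$. The vectors $\phi_y=e^{-iy\Lambda}|0\rangle$ have uniformly bounded $\|n\phi_y\|$ for $0\le y\le y_0$. Equation (4) then gives $\|(n_j-j^2\Lambda)\phi_y\|\le C(j+1)$.

Assume $y=\epsilon A_t\le y_0$, and replace the factors $e^{-i\epsilon n_j}$ by $e^{-i\epsilon j^2\Lambda}$ one at a time, starting with the earliest. By Duhamel's formula, the total error on the vacuum is at most $C\epsilon t^2=O(1/t)$. The probability of not returning to the ground state is thus

$$
P_t(\omega)=1-|\langle0|e^{-iy\Lambda}|0\rangle|^2+O(1/t).
$$

The main term equals $\mathbb E[1-\cos y(\lambda-\lambda')]$, where $\lambda,\lambda'$ are independent samples of $\Lambda$ in the vacuum. For $|x|\le1$ we have $11x^2/24\le1-\cos x\le x^2/2$. Hence

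$$
\tfrac{11}{12}\,y^2v(\omega)-C/t\le P_t(\omega)\le y^2v(\omega)+C/t,\tag{B1}
$$

where $v(\omega)=K^4(1-e^{-2/\omega})^2/32\omega^2$ is the vacuum variance of $\Lambda$.

**Shrinking an interval.** Suppose $\omega\in[\omega_0,\omega_0+\Delta]\subset[\omega_-,\omega_+]$, with $\Delta\le\Delta_0$ for a sufficiently small constant $\Delta_0$. On this interval $v_0\le v\le2v_0$, where $v_0$ is the minimum of $v$ there. Let $t$ be the largest integer with $y_*=\tau\Delta A_t\le y_0$. Then $t$ is of order $\Delta^{-1/3}$ and $y_*\ge y_0/2$. Equation (B1) gives

$$
P_t\le\tfrac6{27}y_*^2v_0+C/t\ \text{ on the lower third},\qquad P_t\ge\tfrac{11}{27}y_*^2v_0-C/t\ \text{ on the upper third}.
$$

Repeat the echo $M$ times. Discard the lower third if the observed fraction of non-returns exceeds $y_*^2v_0/3$, and discard the upper third otherwise. For small $\Delta_0$, both margins are bounded below by a positive constant. By Hoeffding's inequality, the true frequency is discarded with probability at most $e^{-cM}$.

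**Initial localization.** The echo with $t=1$ and arbitrary period has return probability $|\langle0|G^\dagger e^{-i\omega\tau n}G|0\rangle|^2$. Given $\omega'<\omega$, choose $\tau=\pi/\omega$. The probability equals $1$ at $\omega$, by parity.

At $\omega'$ it is less than $1$. Otherwise $G|0\rangle$ would be an eigenvector of a rotation by an angle in $(0,\pi)$, which forces $\langle a^2\rangle=0$. In that state, however,

$$
-2\omega'\operatorname{Re}\langle a^2\rangle=\langle P^2-\omega'^2X^2\rangle=K^2\langle\sin^2X\rangle>0 .
$$

By continuity and compactness, there are finitely many periods and a gap $b>0$ with the following property. Any two frequencies at distance at least $\Delta_0/2$ have return probabilities differing by at least $b$ at one of these periods.

With $M$ runs at each period, all these probabilities are estimated to within $b/4$, except with probability $Ce^{-cM}$. On that event, the frequency that best fits the estimates in the maximum norm is within $\Delta_0/2$ of $\omega$. This provides an interval of length $\Delta_0$ inside $[\omega_-,\omega_+]$ that contains $\omega$.

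**Upper bound.** Perform the initial localization as stage $0$, followed by shrinking stages $i=1,\dots,L$. Output any point of the last interval. As in robust phase estimation [16], we use more repetitions in the earlier stages, namely $M_i=M_0(L-i+1)$ with $e^{-cM_0}\le1/3$.

If $\omega$ is first lost at stage $i$, the final error is at most $C(2/3)^i$. Therefore

$$
\mathbb E_\omega(\hat\omega-\omega)^2\le C(4/9)^L+C\sum_{i=0}^L(4/9)^i\,3^{-(L-i+1)}\le C'(4/9)^L .
$$

The number of kicks is at most

$$
C\sum_{i=0}^L(L-i+1)(3/2)^{i/3}\le C''(3/2)^{L/3}.
$$

Choosing the largest $L$ for which the right side is at most $N$ gives mean squared error $O(N^{-6})$. Small values of $N$ are covered by enlarging the constant.

**Lower bound.** The proof of Eq. (9) applies unchanged when kick strengths and periods vary from step to step within the allowed ranges. The output of a run of $t$ steps thus obeys $\|\partial_\omega\psi_\omega\|\le Ct^3$. For two frequencies at distance $\delta$, the outputs have overlap at least $1-xt^6$ in modulus, where $x=C^2\delta^2/2$. The Bhattacharyya coefficient $\int\sqrt{pp'}$ of the outcome distributions of any measurement is at least this overlap.

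Take $\delta=c_1N^{-3}$, with $c_1$ small enough that $xN^6\le1/2$ and $\delta\le\omega_+-\omega_-$. Condition on the outcome of the first run and use

$$
(1-xt^6)\big(1-x(N-t)^6\big)\ge1-xN^6 .
$$

Induction on the remaining number of steps shows that the complete measurement records have Bhattacharyya coefficient at least $1-xN^6\ge1/2$.

We finish with Le Cam's two-point argument. The Cauchy–Schwarz inequality gives $\int\min(p,p')\ge\frac12\big(\int\sqrt{pp'}\big)^2\ge1/8$. Moreover $(\hat\omega-\omega)^2+(\hat\omega-\omega')^2\ge\delta^2/2$ for every estimate. One of the two mean squared errors is therefore at least $\delta^2/32=cN^{-6}$. ∎
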